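# WDVV equations for real curves with several ovals in symplectic sixfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zinger proved two WDVV-type equations for counts of real rational curves in real symplectic sixfolds with a finite symmetry. We extend their theorem to real curves of genus $g$ with $g+1$ ovals on distinct components of the real locus. We assume positivity, but no symmetry. These counts and the complex genus 0 invariants form a single potential, which satisfies the classical WDVV equations modulo the squares of the variables recording the ovals. The Chen–Zinger equations are two of the lowest-order coefficients. The higher coefficients give recursions in positive genus and new relations between the disk invariants of different components.

## 1. Introduction

Let $(X,\omega,\phi)$ be a closed connected real symplectic sixfold. Homology has rational coefficients unless stated otherwise, and subscripts $\pm$ denote eigenspaces of $\phi$. Let $t=(t_m)$ be linear coordinates on $H^0\oplus H^2_-\oplus H^4_+\oplus H^6$, and let $\eta$ be the Poincaré pairing. Coordinate subscripts denote derivatives, and repeated indices $m,n$ are summed.

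### Known results

Let $\Phi(t)$ be the complex genus 0 potential. Let $\Omega(t,u)$ be the disk potential of an oriented spin component $L$ of $X^\phi$, where $u$ records real point constraints. The main theorem of [CZ] states that

$$\Phi_{abm}\eta^{mn}\Omega_{nu}+\Omega_{ab}\Omega_{uu}=\Omega_{au}\Omega_{bu},\tag{1}$$

$$\Phi_{abm}\eta^{mn}\Omega_{nc}+\Omega_{ab}\Omega_{cu}=\Phi_{acm}\eta^{mn}\Omega_{nb}+\Omega_{ac}\Omega_{bu}.\tag{2}$$

It assumes an *averager*: a finite group of automorphisms that preserves $L$, acts trivially on $H_2(X)_-$, and contains an element reversing the orientation of $L$. The proof is written for the case where virtual techniques are unnecessary.

Solomon and Tukachinsky [ST] proved such equations in all dimensions and without an averager, given a bounding chain and regular moduli spaces. Chen [C] gave a geometric version. Hirschi and Hugtenburg [HH] removed the regularity assumptions, and Kosloff [K] allowed noncommutative coefficients. All these equations concern disks, that is, real curves of genus 0.

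Invariant counts in higher genus exist in several settings [Sh, ES, SZ]. In particular, Shustin [Sh] counts curves on del Pezzo surfaces whose ovals lie on distinct real components. I know of no WDVV equations for such counts.

### The new result

Let $L_1,\dots,L_h$ be distinct orientable components of $X^\phi$, each with an orientation and a spin structure. Put $L_I=\bigcup_{i\in I}L_i$ and $L=L_{\{1,\dots,h\}}$.

A *half-curve* with hole set $K\subset\{1,\dots,h\}$ is a map $v:\Sigma\to X$. Here $\Sigma$ is a compact connected surface of genus 0 with one boundary circle, or *hole*, for each $i\in K$, and $v$ maps hole $i$ to $L_i$. The double $v\cup\phi v$ is a real curve of genus $|K|-1$ with one oval on each $L_i$, $i\in K$. Every such real curve has exactly two halves. For $K=\emptyset$ the double is a conjugate pair of spheres. The *degree* of $v$ is the class $B\in H_2(X)_-$ of its double. The number $c_1(B)$ is the Maslov index of $v$, so it is even.

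We make two assumptions.

- **(H1)** If $B$ is the degree of a continuous half-curve and $\omega(B)>0$, then $c_1(B)>0$.
- **(H2)** The nonzero terms of the list $[L_1],\dots,[L_h]\in H_3(X)$ are linearly independent.

Condition (H1) holds when $X$ is monotone, for example a Fano threefold with an anticanonical Kähler form. Condition (H2) is automatic if $h=1$ or $b_3(X)=0$.

We construct a potential over the Novikov ring,

$$W(t,\varepsilon,u)=\sum_{I\subset\{1,\dots,h\}}W_I(t,u)\prod_{i\in I}\varepsilon_i .$$

Here $W_\emptyset=\Phi$, and $W_{\{i\}}=\Omega^i$ is the disk potential of $L_i$. In general $W_I$ counts real curves of genus $|I|-1$ with one oval on each $L_i$, $i\in I$. The variable $u_i$ records real points on $L_i$. Ovals without real points need a correction, which uses a chosen class $\Gamma_i\in H_4(X,L_i)_+$ with $\partial\Gamma_i=[L_i]$ whenever $[L_i]=0$.

Define

$$\{P,Q\}=P_m\eta^{mn}Q_n+\sum_{i=1}^h\big(P_{\varepsilon_i}Q_{u_i}+P_{u_i}Q_{\varepsilon_i}\big).$$

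**Theorem 1.** *Assume (H1) and (H2). The potential $W$ is independent of the almost complex structure and of the representatives of the constraints. Let $a,b,c,d$ be any four of the coordinates $t_m,\varepsilon_i,u_i$, with no $\varepsilon_i$ repeated. Then*

$$\{W_{ac},W_{bd}\}\equiv\{W_{ad},W_{bc}\}\tag{3}$$

*modulo $\varepsilon_1^2,\dots,\varepsilon_h^2$ and those $\varepsilon_i$ that occur among $a,b,c,d$.*

For $h=1$, the cases $\{W_{ab},W_{\varepsilon u}\}\equiv\{W_{au},W_{\varepsilon b}\}$ and $\{W_{ab},W_{\varepsilon c}\}\equiv\{W_{ac},W_{\varepsilon b}\}$ are (1) and (2). Thus, under (H1), Theorem 1 contains the theorem of [CZ].

**The new part consists of all coefficients of (3) that involve two or more components.** Section 7 shows that they do not follow formally from (1) and (2), derives reconstruction theorems in positive genus, and computes a nonzero genus 1 invariant. I claim nothing new for connected real loci. I do not treat several ovals on one component, or manifolds violating (H1).

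The proof is a residue theorem for a circle-valued cross-ratio on planar surfaces. It uses three known ideas:

- cancellation of bubbles by conjugation [So];
- correction of collapsing boundaries by a 4-chain [F, ES];
- the exchange of a real point for a small sphere [CZ, Proposition 2.1].

Formal extensions of Frobenius manifolds by disk potentials were studied by Alcolado [A].

In Sections 2–5 we assume that all $[L_i]=0$. Section 6 treats the general case.

## 2. Moduli spaces

### Constraints

A *constraint* in $X-L_I$ is a cycle $Z=\frac12(Z'+(-1)^{k}\phi Z')$. Here $Z'$ is a rational combination of smooth maps from closed oriented $2k$-manifolds to $X-L_I$, and $k\in\{0,1,2\}$. Every class in the corresponding eigenspace has such a representative.

By the Thom isomorphism, $\phi$ acts by $-1$ on $H_*(X,X-L_I)$. Hence $H_*(X-L_I)_+=H_*(X)_+$. We can therefore represent a basis $D_m$ of $H_4(X)_+$ by constraints in $X-L$.

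For the same reason, $L_i$ is null-homologous in the complement of the other $L_j$. Oriented bordism equals integral homology in degree 3, so several copies of $L_i$ bound a 4-manifold mapping to that complement. After scaling, symmetrizing and adding a constraint, we obtain a $\phi$-invariant representative of $\Gamma_i$. It has boundary $L_i$ and avoids $L_j$ for $j\ne i$.

The classes $D_m$ and $\Gamma_i$ form a basis of $H_4(X,L)_+$. Let $\gamma^m,S_i$ be the dual basis of $H_2(X-L)_-$. The class $S_i$ is represented by a small normal sphere to $L_i$. By Lefschetz duality, every $Z\in H_2(X-L_I)_-$ satisfies

$$Z=\sum_m(Z\cdot D_m)\,\gamma^m+\sum_{j\in I}(Z\cdot\Gamma_j)\,S_j,\tag{4}$$

and $S_j=0$ in this group for $j\notin I$.

### Curves

Let $J$ be a tame almost complex structure that is real, meaning $\phi^*J=-J$. Fix $B\neq0$, a set $I$, and constraints $Z_1,\dots,Z_l$ in $X-L_I$.

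For $K\subset I$, consider $J$-holomorphic half-curves of degree $B$ and hole set $K$. Require an interior mark on each $Z_r$, and an interior mark on $\Gamma_i$ for each $i\in I-K$. Let $\mathcal M$ be the disjoint union over $K$ of the Gromov compactifications of these spaces. All counts are signed and weighted by the rational coefficients of the constraints.

Since $\dim X=6$, the expected dimension is independent of $K$:

$$e=c_1(B)-\sum_r(4-\dim Z_r).$$

It is even. Marks and holes will both be called *objects*. A curve is *simple* if no nonconstant component of its double is multiply covered and no two have the same image.

We use standard compactness, transversality and gluing, applied equivariantly to the doubles [MS, W, So, Li], in the following form.

**(A)** Elements of $\mathcal M$ are trees of half-curves joined at interior or boundary nodes. A hole $i$ may also collapse to an interior point mapped to $L_i$. Since the $L_i$ are disjoint, a boundary node pinches a hole to itself. Every node therefore separates the curve.

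**(B)** For generic $J$, tuples of simple real curves with distinct images form manifolds whose dimension is their total $c_1$, and incidence conditions are transverse.

- Meeting a generic $Z$ has codimension $4-\dim Z$.
- An intersection of two curves has codimension 1 if it occurs at real points of both normalizations, and at least 2 otherwise.
- Passing through a generic point of $L$ has codimension 2 at a real point, and 4 at a non-real point.

The same holds in generic one-parameter families.

**(C)** Near simple curves, $\mathcal M$ is a topological manifold with corners. An interior node has codimension 2. A boundary node, a collapsed hole, and a mark on $\partial\Gamma_i$ each have codimension 1.

A constant bordered component is a disk. It carries no marks, since the relevant constraints avoid its $L_i$. Stability then requires nodes of total codimension at least 3, so such components do not occur on the simple curves below.

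**Lemma 2.** *Let $\bar e=e$ for generic data, or $\bar e=e+1$ for a generic one-parameter family. Suppose $\bar e\le2$. Consider a connected union of holomorphic half-curves of total degree $B$ meeting all $Z_r$. If it is not simple, its double covers a single simple real curve $R$ twice, and $c_1(R)=c_1(B)/2\le\bar e$. Here $R$ is irreducible or a conjugate pair.*

*Proof.* Let $R_1,\dots,R_k$ be the distinct images, each irreducible and real or a conjugate pair. Let $m_r$ be their multiplicities. By (H1), $c_1(R_r)>0$, so
$$\delta=\sum(m_r-1)c_1(R_r)\ge1.$$
By (B), $\delta+\nu\le\bar e$, where $\nu$ is the codimension of the intersections that connect the $R_r$.

Suppose $k\ge2$. Then $\delta=\nu=1$. One image, say $R_1$, has $c_1=1$, and all the others have multiplicity one. Since $c_1(R_1)$ is odd, $R_1$ has an oval on a non-orientable component of $X^\phi$.

The double of a component with $p\geq1$ holes has genus $p-1$. Its image has genus at most $p-1$ and at least $p$ ovals on $L$. By Harnack's inequality, that image has no other ovals. So $R_1$ is the image of a sphere component, and its only oval lies outside $L$. The ovals of the other $R_r$ lie in $L$. Hence $\nu\ge2$, a contradiction.

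Thus $k=1$ and $(m_1-1)c_1(R_1)\le\bar e\le2$. Since $m_1c_1(R_1)$ is even, $m_1=2$. ∎

### Orientations

We use the usual pinching construction [FOOO, §8.1]. The spin structure trivializes $v^*TL_i$ along hole $i$, up to homotopy. Pinching a circle parallel to each hole identifies the index of the linearized operator, up to complex spaces, with one copy of $\mathbb R^3$ per hole.

By Koebe's theorem, $\Sigma$ is a sphere with round holes. Up to complex spaces, its deformations modulo automorphisms give one copy of $\mathbb R$ per hole, namely the radius. Each hole thus contributes the even-dimensional space $\mathbb R\oplus\mathbb R^3$. Orienting this space orients $\mathcal M$, with no ordering of the holes needed.

**(O1)** The face where hole $i$ collapses is also the face where a mark reaches $\partial\Gamma_i$. We choose the orientation of $\mathbb R\oplus\mathbb R^3$ so that these two faces cancel.

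**(O2)** At an interior node, the orientation is the fibre product orientation times the complex orientation of the gluing parameter. This follows from associativity of linear gluing, since all factors are even-dimensional.

**(O3)** The *flip*, which replaces a half-curve by the other half of its double, multiplies weighted orientations by $(-1)^{e/2}$.

Indeed, the flip fixes each $\mathbb R\oplus\mathbb R^3$. On unmarked curves it conjugates a complex virtual space of dimension $c_1(B)/2-2|K|$. A mark on a chain $Z$ contributes $-1$ from its position, $-1$ from $X$, and $(-1)^{\dim Z/2}$ from $Z$. The product is $(-1)^{e/2}$.

**(O4)** A face with a boundary node on hole $j$ is locally a fibre product
$$(\mathcal M_1\times\partial_j\Sigma_1)\times_{L_j}(\mathcal M_2\times\partial_j\Sigma_2).$$
Give the circles their boundary orientations. Then the boundary orientation of the face is $\kappa$ times the fibre product orientation, for a universal sign $\kappa$.

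To see this, pinch a circle parallel to hole $j$ in each $\Sigma_k$. By (O2) and associativity, the even-dimensional pieces beyond these circles do not affect the sign. What remains is the gluing of two disks, each with a trivial bundle pair and one interior mark. This is one fixed linear problem.

## 3. The invariants

For $B\ne0$ and $e=0$, Lemma 2 shows that for generic data $\mathcal M$ is a finite set of smooth, simple, regular curves with no mark on any $\partial\Gamma_i$. Call any data with this property *regular*. Define

$$\langle Z_1,\dots,Z_l,(\Gamma_i)_{i\in I}\rangle_B=\#\mathcal M .$$

Thus the insertion $\Gamma_i$ means "a hole on $L_i$ or a mark on $\Gamma_i$". The correlator is zero if $e\ne0$.

**Proposition 3.** *This number is independent of the regular data. It depends only on the classes of the $Z_r$ in $X-L_I$ and on the classes $\Gamma_i$.*

*Proof.* A 4-dimensional insertion weights each curve by an intersection number, which depends only on its class. Regular counts are stable under small perturbations. It therefore suffices to consider a generic path of $J$, or a generic symmetrized bordism of a constraint of dimension 0 or 2.

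Suppose $c_1(B)>2$. Lemma 2 gives a compact 1-manifold of simple curves. The ends at collapsed holes cancel those at $\partial\Gamma_i$ by (O1).

At a boundary node, the two sides have even expected dimensions that are at least $-1$ and sum to 0. Both are therefore 0. Count each such end twice, once for each ordering of the sides, and flip the first side. By (O3) this preserves the orientation of its moduli space, while it reverses its boundary circle. By (O4) this involution reverses the sign of the end. These ends therefore sum to zero.

If $c_1(B)=2$, no boundary nodes occur and all nonconstant components are somewhere injective. Perturb the path of $J$ slightly, relative to its endpoints, among structures that need not be real. This gives transversality, and only (O1) is needed. ∎

**Lemma 4.** *Let $\mathcal M$ have expected dimension $2k$. Let $p_r\in L_{j_r}$, with $j_r\in I$, for $r=1,\dots,k$. Suppose that every curve of $\mathcal M$ through all $p_r$ is smooth, simple and regular, and meets them only along its boundary. Suppose also that $(p_r)$ is a regular value of the evaluation map at $k$ boundary points. Then the count of its preimages is the correlator with additional insertions $S_{j_1},\dots,S_{j_k}$.*

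*Proof.* Take the spheres small and centred at the $p_r$. By compactness, curves meeting them are close to curves through the $p_r$.

First let $k=1$. Boundary evaluation is a local diffeomorphism to $L_j$. So the tangential derivative of $v$ is nonzero there, and its normal derivative is transverse to $L_j$. The curves thus sweep out a local 4-dimensional collar of $L_j$. This collar meets $S_j$ exactly once. Since $\Gamma_j\cdot S_j=1$, the sign is the local degree of boundary evaluation. For general $k$, the evaluation map is locally a product of such collars to first order, and the same argument applies. ∎

Generic points satisfy these hypotheses, by (B) and the count in Lemma 2.

For $B=0$, let a correlator be the triple intersection number if it has three insertions, and zero otherwise. For $B\ne0$, let any correlator containing $[X]$ be zero. Correlators with a repeated $\Gamma_i$ are set to zero. Let $T_m$ run through $[X]$, the $D$'s, the $\gamma$'s and $\mathrm{pt}$, and put

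$$W=\sum_{B,n}\frac{q^B}{n!}\langle\tau^{\otimes n}\rangle_B,\qquad \tau=\sum t_mT_m+\sum\varepsilon_i\Gamma_i+\sum u_iS_i .$$

Gromov compactness shows that the coefficients lie in the Novikov ring.

Suppose every $L_i$, $i\in I$, carries a real point. Then only $K=I$ contributes. The correlator is $2^{1-l}$ times a signed count of real curves of genus $|I|-1$, where $l$ is the number of non-real constraints. This is the normalization of [CZ].

## 4. A circle-valued cross-ratio

Let $a,b,c,d$ be distinct objects on a smooth $\Sigma$. There is a meromorphic function $f$ on $\Sigma$, unique up to a constant factor, with these properties:

- $|f|$ is a positive constant on each hole;
- $f$ has winding number $+1$ around $a$ and $-1$ around $b$;
- $f$ has winding number 0 around every other hole, and no other zeros or poles.

Here we wind around a hole in the same sense as around a puncture.

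For a sphere this is clear. Otherwise, take the differential $\varpi$ on the double with the corresponding residues at the marks, opposite residues at their conjugates, and the corresponding periods along the ovals. It exists and is unique, because all but one of the ovals form a system of $A$-cycles. By uniqueness it is imaginary along the ovals. Then $f=\exp\int\varpi$.

If $c$ is a hole, let $\arg f(c)$ be the minimum along that hole of a continuous branch of $\arg f$. Use the same convention for $d$. Define

$$\theta=\frac{\arg f(c)-\arg f(d)}{2\pi}\in\mathbb R/\mathbb Z .$$

For a splitting of the objects into two sides, put $s=1$ if it induces $(ac|bd)$, put $s=-1$ if it induces $(ad|bc)$, and put $s=0$ otherwise. If $\chi$ is the indicator function of one side, then
$$s=(\chi_a-\chi_b)(\chi_c-\chi_d).$$

**Lemma 5.**

1. *The function $\theta$ extends continuously to all degenerate domains in (A), except those having an interior node with $s\ne0$. A collapsed hole is treated as a mark.*
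2. *When the gluing parameter of an interior node circles the origin, $\theta$ has degree $s$.*
3. *On $\Sigma_1\cup_n\Sigma_2$, with a boundary node $n$ on hole $j$, we have $\theta=\theta_1(\Sigma_1,n)+\theta_2(\Sigma_2,n)$. As $n$ runs around $\partial_j\Sigma_1$, the degree of $\theta_1$ is $-s$, where hole $j$ is counted as an object of $\Sigma_2$.*

*Proof.* The normalization of $\varpi$ stays nondegenerate on the nodal doubles. Indeed, apply the residue theorem successively from the leaves of the tree. This determines the residue at each node and the period along each circle of each component. Hence $\varpi$ varies holomorphically as a section of the twisted dualizing sheaf.

Near a node $xy=\zeta$, a primitive of $\varpi$ is therefore $\rho\log x$ plus a function holomorphic in $x$, $y$ and the moduli. Here $\rho$ is the residue at the node.

At a boundary node $\rho=0$, because the node separates the double and the residues on either side cancel in conjugate pairs. At an interior node $\rho=\pm(\chi_a-\chi_b)$. At a collapsed hole $\rho$ is the prescribed winding number, which is zero for $c$ and $d$. So the only possible discontinuity of $\theta$ is a term $s\arg\zeta/2\pi$ for each interior node. This proves 1 and 2.

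For 3, normalize $f(n)=1$. The restriction $f_k=f|_{\Sigma_k}$ then depends only on $(\Sigma_k,n)$. This gives additivity unless $c$ or $d$, say $c$, is hole $j$. There are two possibilities in that case.

- If $a$ and $b$ lie on the same side, $f$ is constant on the other side. Then $\arg f(c)$ depends on one side only.
- If they lie on different sides, $\arg f$ increases by $2\pi$ along one of the two circles and decreases by $2\pi$ along the other. It is monotone on each, by the maximum principle and Hopf's lemma for $\log|f|$. The minimum is thus attained at $n$, and $\arg f(c)=0$.

Additivity holds in both cases.

By the argument principle, $f_1$ has winding number $\chi_a-\chi_b$ along $\partial_j\Sigma_1$, where $\chi$ indicates the objects of $\Sigma_1$ other than hole $j$. Moving $n$ once around this circle therefore rotates the normalized $f_1$ by $-2\pi(\chi_a-\chi_b)$. So $\theta_1$ has degree $-(\chi_a-\chi_b)(\chi_c-\chi_d)=-s$. ∎

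## 5. Proof of Theorem 1 when all $[L_i]=0$

A coefficient of (3) is specified by a degree $B$ and a list $A$ of insertions. Four of these are distinguished as $a,b,c,d$, and no $\Gamma_i$ is repeated. We must prove

$$\sum s\Big(\langle A_1,X\rangle_{B_1}\langle \mathrm{pt},A_2\rangle_{B_2}+\sum_m\langle A_1,D_m\rangle_{B_1}\langle\gamma^m,A_2\rangle_{B_2}+\sum_j\langle A_1,\Gamma_j\rangle_{B_1}\langle S_j,A_2\rangle_{B_2}\Big)=0.\tag{5}$$

The outer sum runs over ordered splittings $A=A_1\sqcup A_2$ and $B=B_1+B_2$. Write $I_k=\{i:\Gamma_i\in A_k\}$. Only $j\in I_2$ contributes, since otherwise $S_j=0$ in $X-L_{I_2}$.

Let $t_0$ be the coordinate of $[X]$. The third derivatives $W_{t_0ab}$ are the entries of the constant metric defining $\{\,,\}$. This proves (5) when $A$ contains $[X]$. In the remaining cases with $B=0$, every term vanishes for dimension reasons.

So assume $B\ne0$ and $[X]\notin A$. All terms vanish unless the space $\mathcal M$ defined by $(A,B)$ has $e=2$. Choose generic data.

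### Step 1. The residue identity

Suppose first that $c_1(B)\ge6$. By Lemma 2 and (C), $\mathcal M$ is a compact oriented surface with boundary. It has finitely many points with an interior node, and they lie in its interior.

Remove small disks around these points. On the remaining surface $\theta$ is continuous, so its total variation along the oriented boundary is zero. Here variation means the signed change of a lift to $\mathbb R$.

The edges with a collapsed hole cancel those with a mark on $\partial\Gamma_i$, by (O1) and Lemma 5(1). By (O2) and Lemma 5(2), we obtain

$$\sum_{\text{interior nodes}}s\cdot(\text{weight})=\text{variation of }\theta\text{ along the edges with a boundary node}.\tag{6}$$

If both sides of a node are nonconstant, their expected dimensions are even, nonnegative, and sum to 2. Let $\Sigma_1$ be the rigid side. If one side is constant, call that side $\Sigma_1$.

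### Step 2. Interior nodes

Fix a splitting with $s\neq0$ and $B_1\ne0$. Let $Z$ be the weighted sum of the rigid half-curves $v(\Sigma_1)$.

By (O3), a rigid half-curve and its flip have equal weights. So $Z$ is a combination of closed doubles and is anti-invariant. By (B) it avoids $L_{I_2}$. Thus $Z$ is a constraint for the second side. The resulting data are regular by (C) and Lemma 2, and the nodal curves number $\langle Z,A_2\rangle_{B_2}$.

By definition $Z\cdot D_m=\langle A_1,D_m\rangle_{B_1}$. Proposition 3 and (4) therefore give

$$\langle Z,A_2\rangle_{B_2}=\sum_m\langle A_1,D_m\rangle_{B_1}\langle\gamma^m,A_2\rangle_{B_2}+\sum_{j\in I_2}(Z\cdot\Gamma_j)\langle S_j,A_2\rangle_{B_2}.\tag{7}$$

Now let $B_1=0$. Then $\Sigma_1$ is a sphere with exactly two marks, since a third would leave $\Sigma_2$ with negative expected dimension. Let $Z$ be the intersection of the two constraints. It is a closed cycle in $X-L$.

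If $\dim Z=2$, then (7) holds, with $Z\cdot\Gamma_j=\langle A_1,\Gamma_j\rangle_0$. If $\dim Z=0$, the count is $\langle A_1,X\rangle_0\langle\mathrm{pt},A_2\rangle_B$. These are exactly the terms of (5) with $B_1=0$.

### Step 3. Boundary nodes

Fix a splitting and the hole $j$ carrying the node. Assign $\Gamma_j$ to $A_2$, and write $\theta=\theta_1+\theta_2$ as in Lemma 5(3).

Flipping the rigid side preserves $\theta_2$. By (O3) and (O4), it reverses the weighted orientation of the edges. So the variation of $\theta_2$ sums to zero.

Now fix a rigid curve $\Sigma_1$ of weight $w$. Its edges map to $\partial_j\Sigma_1$ by the position of the node. By Lemma 2, (B) and Sard's theorem, the image of almost every point of this circle satisfies the hypotheses of Lemma 4 for the second side. So the map has local degree $\kappa w\langle S_j,A_2\rangle_{B_2}$ almost everywhere. The edges therefore push forward to that multiple of the circle, even though individual edges may end at corners.

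Let $n_j$ be the total weight of these rigid curves, all of which have an actual hole $j$. By Lemma 5(3), the variation of $\theta$ for this splitting is

$$-s\,\kappa\,n_j\,\langle S_j,A_2\rangle_{B_2}.\tag{8}$$

By definition, $\langle A_1,\Gamma_j\rangle_{B_1}=Z\cdot\Gamma_j+n_j$. Hence (6)–(8) give (5), provided $\kappa=1$. We check this in Step 5.

### Step 4. Low degrees

If $c_1(B)=2$, no node joins nonconstant components, and all nonconstant components are somewhere injective. Replace $J$ by a generic nearby structure that need not be real. Step 1 then applies. The counts with a constant side were already regular, so they do not change.

Let $c_1(B)=4$. Then exactly one constraint $\gamma$ has dimension 2, and all others have dimension 4. A non-simple curve covers a rigid curve $R$, by Lemma 2. Different constraints meet $R$ at distinct, non-conjugate points, and $R$ meets $L$ only along its ovals. So a tree of constant components carries at most one object.

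It follows that a non-simple curve either has no nodes, or has two nonconstant components. In the second case they are joined through interior nodes if $R$ is a conjugate pair, and by one boundary node otherwise. Since there are at least four objects, we conclude:

- (i) every non-simple curve has a nonconstant component with stable domain, and any other nonconstant component is simple;
- (ii) no curve in $\mathcal M$ has both an interior node and a boundary node.

Perturb $J$ slightly, allowing it to depend on the point of the stabilized domain, as in [CM]. Support the perturbation away from nodes, marks and boundary, and treat a collapsed hole $i$ and a mark on $\Gamma_i$ alike.

On a nonconstant stable component, these perturbations span the cokernel, even with prescribed values at marks and nodes. By (i), compactness and Sard's theorem, a generic small perturbation makes all solutions regular. So (6) holds for the perturbed space. The counts with a constant side again do not change.

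Consider a nodal stratum with two nonconstant sides. Over this stratum alone, deform the perturbation generically through small ones. End with $J$ on the side carrying $\gamma$, and an independent generic real structure $J'$ near $J$ on the other side.

By (ii) and compactness, no node of the other kind appears during the deformation. We get a cobordism whose additional faces cancel by (O1). For a boundary node, $\theta$ is continuous on this cobordism. So the contribution of the stratum to (6) is unchanged.

For the pair $(J,J')$, the two sides are transverse to each other. Steps 2 and 3 apply, and they give (7) and (8) because the correlators do not depend on $J$.

### Step 5. The sign

We have proved (5) with $Z\cdot\Gamma_j+\kappa n_j$ in place of $\langle A_1,\Gamma_j\rangle_{B_1}$. Since $\kappa$ is universal, one example determines it.

Take $X=(\mathbb P^1)^3$ and $L=(S^1)^3$. Let $\ell$ be the class of the first factor, and let $D=\mathrm{pt}\times(\mathbb P^1)^2$. Take $(a,b,c,d)=(D,\Gamma,D,S)$ and $B=2\ell$.

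We have $D\cap D=\emptyset$, and no sphere has doubled degree $\ell$. Correlators containing $S$ but not $\Gamma$ vanish. Only two terms remain:

$$\langle\Gamma,S,X\rangle_0\langle\mathrm{pt},D,D\rangle_{2\ell}-\kappa\,\langle D,S,\Gamma\rangle_\ell^2=0 .$$

The first term is 1, because exactly one sphere of class $\ell$ passes through a point. Hence $\kappa=1$. ∎

## 6. Homologically nontrivial components

Suppose $[L_j]\ne0$ for some indices $j$. By (H2), the $D_m$ and the $\Gamma_i$ with $i\in I$ and $[L_i]=0$ form a basis of $H_4(X,L_I)_+$. So (4) holds with the terms for these $j$ omitted, and $S_j=0$ in $H_2(X-L_I)$.

For such $j$, let $\Gamma_j$ denote a thin symmetrized collar of $L_j$, swept out by a nonvanishing normal vector field. It has an extra boundary $L_j'$. A correlator with $B\neq0$ containing $\Gamma_j$ is defined by one of two rules.

- **(a)** If $S_j$ is also inserted, use the previous definition, with spheres of sufficiently small radius.
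- **(b)** Otherwise, count only curves having a hole $j$ whose class in $H_1(L_j;\mathbb Z_2)$ is nonzero.

The boundary $L_j'$ never contributes. Under (b), the hole cannot collapse and there are no marks on $\Gamma_j$.

Under (a), let the radius tend to zero. Curves without hole $j$ converge to curves with an interior point at the centre of the sphere. This costs two further dimensions. Such curves are therefore absent in families of dimension at most 1. In dimension 2 their images stay near finitely many curves, which miss $L_j'$.

Proposition 3, Lemma 4 and Steps 1–4 therefore go through. Their proofs also respect the $\mathbb Z_2$-classes of the holes, which flips preserve.

Since $S_j$ is null-homologous, we get two vanishing statements. A correlator with two insertions $S_j$ vanishes. In a correlator with one insertion $S_j$, the curves whose hole $j$ has nonzero $\mathbb Z_2$-class contribute zero in total.

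Consider (5). If $A$ contains more copies of $S_j$ than of $\Gamma_j$, every term vanishes. Otherwise, if $\Gamma_j\in A$, define $\mathcal M$ by (a) or (b) according to whether $S_j\in A$.

The $j$-term is now absent from (7). It remains to check that the edges at hole $j$ supply the whole product $\langle A_1,\Gamma_j\rangle\langle S_j,A_2\rangle$.

- If $S_j\in A_2$, both quantities vanish.
- If $S_j\in A_1$, then $\langle A_1,\Gamma_j\rangle=n_j$ by (a).
- If $S_j\notin A$, the $\mathbb Z_2$-classes of the two circles have nonzero sum. Only second sides of class zero contribute. So the first side is counted by rule (b), as required.

This completes the proof of Theorem 1. ∎

**Comparison with [CZ].** Let $h=1$, and suppose an averager $G$ exists. In the absence of real points, the rule of [CZ] is (b). This is our rule when $[L]\ne0$.

When $[L]=0$, average $\Gamma$ so that $G$ acts on it as on the orientation of $L$. Then the $\gamma^m$ are $G$-invariant and $D_m\cdot D_n\cdot\Gamma=0$. With no real points, the combined count of spheres and of disks with $\mathbb Z_2$-trivial boundary is itself invariant. An orientation-reversing element of $G$ changes its sign, so it vanishes.

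In both cases $W_{\{1\}}$ is the potential of [CZ], up to orientation conventions.

## 7. Consequences

Put $\lambda^i=\partial_{u_i}\Omega^i$ and $F=W_{\{1,2\}}$.

### Relations between different components

The equation $\{W_{\varepsilon_1u_1},W_{\varepsilon_2u_2}\}\equiv\{W_{\varepsilon_1u_2},W_{\varepsilon_2u_1}\}$ at $\varepsilon=0$ gives the following.

**Corollary 6.**
$$\lambda^1_m\eta^{mn}\lambda^2_n+\lambda^1_{u_1}F_{u_2}+\lambda^2_{u_2}F_{u_1}=0 .$$
*In particular, $\lambda^1_m\eta^{mn}\lambda^2_n$ lies in the ideal generated by $\lambda^1_{u_1}$ and $\lambda^2_{u_2}$.*

This is an enumerative counterpart of the Cardy relation of Floer theory [AFOOO]. The last assertion involves only disk invariants, yet it does not follow formally from (1) and (2).

To see this, take for both $\Omega^1$ and $\Omega^2$ the potential of $(S^1)^3\subset(\mathbb P^1)^3$. At $t=u=0$ we have $\lambda_u=0$, because no curve with $c_1=4$ joins two generic points. By (1), $d\lambda$ is then a character of small quantum cohomology. Its values $y_1,y_2,y_3$ on the three divisors are nonzero, and $\lambda_m\eta^{mn}\lambda_n=8y_1y_2y_3\neq0$. This pair satisfies (1) and (2) but violates Corollary 6.

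### Reconstruction

For $|I|\ge2$, let *lower data* mean the $W_{I'}$ with $I'\subsetneq I$, together with the classical intersection numbers.

**Corollary 7.**

1. *If $\lambda^i\ne\lambda^j$ for some $i,j\in I$, the lower data determine $\partial_{u_i}W_I$.*
2. *If $\lambda^i_{u_i}\ne0$ for some $i\in I$, the lower data determine $W_I$.*
3. *If products of classes in $H^2(X)_-$ span $H^4(X)_+$, then $W_I$ is determined by the lower data and its invariants with only real point constraints.*

*Proof.* Let $x$ be a $t$- or $u$-coordinate. In $\{W_{\varepsilon_ix},W_{\varepsilon_ju_i}\}\equiv\{W_{\varepsilon_iu_i},W_{\varepsilon_jx}\}$, take the coefficient of $\prod_{k\in I-\{i,j\}}\varepsilon_k$. It reads

$$\lambda^i_{u_i}\,\partial_xW_I+(\lambda^j_x-\lambda^i_x)\,\partial_{u_i}W_I=\text{an expression in the lower data}.\tag{9}$$

Consider the Euler field
$$E=\partial_{c_1}+\sum_m\big(1-\tfrac12\operatorname{codim}T_m\big)t_m\partial_{t_m}-\sum_ku_k\partial_{u_k}.$$
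A divisor insertion $D$ multiplies a correlator of degree $B\ne0$ by $D\cdot B/2$. Together with $e=0$, this shows that $E$ kills all terms of $W_I$ with $B\ne0$, and that $E\lambda^k=\lambda^k$.

Contracting (9) with $E$ therefore determines $(\lambda^j-\lambda^i)\,\partial_{u_i}W_I$. The coefficient ring is a domain, so 1 follows.

If $\lambda^i_{u_i}\ne0$, then $\lambda^i\ne\lambda^j$ for $j\ne i$. Now 1 and (9) determine all derivatives of $W_I$. Since $c_1(B)>0$ in every term with $B\neq0$, this proves 2.

For 3, use $\{W_{\varepsilon_i\varepsilon_j},W_{cd}\}\equiv\{W_{\varepsilon_ic},W_{\varepsilon_jd}\}$, with $c$ a divisor and $d$ a divisor or a curve. The only terms in which $W_I$ is multiplied by a degree zero factor combine, by (4), into the insertion of $c\cap d$. So that insertion is expressed through lower data and invariants with smaller $c_1(B)$. Every curve or point class is a combination of such intersections and the $S_k$. Induct on $c_1(B)$, and then on the number of non-real curve and point insertions. ∎

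### A genus 1 example

Let $Y$ be the real del Pezzo surface of degree 4 given by the double cover
$$w^2=8xy-(1+x^2)(1+y^2)$$
of $\mathbb P^1\times\mathbb P^1$. Its real locus consists of two spheres, exchanged by $(x,y)\mapsto(-x,-y)$. The two conic classes $C_1,C_2$ span $H_2(Y)_-$. They satisfy $C_1\cdot C_2=2$ and $C_1+C_2=-K_Y$.

Let $X=Y\times\mathbb P^1$ and $\ell=[\mathrm{pt}\times\mathbb P^1]$. Both hypotheses hold, and $L_1,L_2\cong S^2\times S^1$. Let $\Gamma_1$ be the first sphere times half the difference of the hemispheres of $\mathbb P^1$. Transport all choices from $L_1$ to $L_2$ by the symmetry above.

**Proposition 8.** *The signed count of real genus 1 curves of class $C_1+C_2+2\ell$ through a point of $L_1$, a point of $L_2$ and a conjugate pair of points is $\pm2$.*

*Proof.* The map $z\mapsto-z$ of $\mathbb P^1$ acts trivially on $H_*(X)$, preserves the spin structures, and reverses $L_i$, $\Gamma_i$ and $S_i$. So $W$ is even in $(\varepsilon,u)$ jointly.

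Put $g=F_{u_1u_2}|_{u=0}$ and $\lambda=\lambda^1|_{u=0}=\lambda^2|_{u=0}$. Apply $\partial_{u_1}\partial_{u_2}$ to the equation used for Corollary 7(3). At $u=0$ this gives

$$\Phi_{cdm}\eta^{mn}g_n+2\lambda_{cd}\,g=\lambda_{cm}\eta^{mn}\lambda_{dn}+g_c\lambda_d+g_d\lambda_c.\tag{10}$$

Evaluate at $t=0$. There $g$ and its divisor derivatives vanish. Indeed, a curve with $c_1=4$ joining generic points of $L_1$ and $L_2$ would project into a single conic of $Y$, and no such conic meets both spheres.

Exactly one real curve in each of the classes $C_1,C_2,\ell$ passes through a generic real point. Hence
$$\lambda|_{t=0}=2(\sigma_1q^{C_1}+\sigma_2q^{C_2}+\sigma_3q^{\ell}),\qquad\sigma_k=\pm1.$$

Let $H=[Y\times\mathrm{pt}]$ and $D_k=[C_k\times\mathbb P^1]$. Equation (1) at $u=0$ and the quantum Künneth formula give $\lambda_{H\cap D_k}=\lambda_H\lambda_{D_k}$.

Take $c=d=D_1+D_2$ in (10), so that $c\cap d=4\ell$. The divisor rule gives
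$$4g_\ell=8\sigma_1\sigma_2\sigma_3\,q^{C_1+C_2+\ell}.$$

Next take $(c,d)=(H,\ell)$ and the coefficient of $q^{C_1+C_2+2\ell}$. The term $\lambda_{Hm}\eta^{mn}\lambda_{\ell n}$ does not contribute. Its second factor counts curves whose projection to $Y$ passes through three points, which uses all of $C_1+C_2$. The curve in the first factor is then vertical, forcing $m=H$ and $n=\ell$. The second factor would now require an anticanonical curve through five generic points, whereas $\dim|-K_Y|=4$.

So in this degree
$$g_{\mathrm{pt}}=g_\ell\lambda_H=2\sigma_1\sigma_2\,q^{C_1+C_2+2\ell}.$$
With one non-real constraint, the normalizing factor $2^{1-l}$ equals 1. ∎

Thus at least two such real curves exist for every generic real $J$. As a check, the product complex structure has exactly two smooth complex solutions. There is one anticanonical curve through the four points of $Y$, and it admits two degree 2 maps to $\mathbb P^1$ with four prescribed values.
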